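\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\SU}{\operatorname{SU}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\ImH}{\operatorname{Im}\mathbb{H}}

\begin{document}

\title{A short proof that $\SU(2)$ is uniformly doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Volume doubling can hold uniformly over a family of metrics that has no
common lower bound on Ricci curvature. Eldredge, Gordina and Saloff-Coste
showed that the left-invariant metrics on $\SU(2)$ form such a family, and
found the volume of every ball up to universal factors. We give a short,
elementary proof of both results, with explicit constants. The upper volume
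bound is read off from quaternion multiplication, and the lower bound from
the formula for Haar measure in Euler angles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s.intro}

\subsection{The conjecture and the main result}
Given a left-invariant Riemannian metric $g$ on a compact connected Lie
group, write $d_g$ for its distance and $\mu_g$ for its volume measure. All
balls of radius $r$ have the same volume $V_g(r)$, and the \textbf{volume
doubling constant} of $g$ is
\[
D_g:=\sup_{r>0}\frac{V_g(2r)}{V_g(r)}.
\]
Eldredge, Gordina and Saloff-Coste conjectured that $D_g$ has a bound
depending on the group alone \cite[Conjecture 1.1]{EGS18}. Such a bound
gives Poincar\'e inequalities, spectral gap estimates and Gaussian heat
kernel estimates with constants independent of $g$
\cite[Section 8]{EGS18}. Their main theorem settles the case of $\SU(2)$,
and the purpose of this note is to prove it more simply.

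\begin{theo}[{cf.\ \cite[Theorem 1.2]{EGS18}}]\label{thM}
Every left-invariant Riemannian metric $g$ on $\SU(2)$ satisfies
$D_g\leqslant 409600$.
\end{theo}

We also recover their description of the volume function. Let
$0<a_1\leqslant a_2\leqslant a_3$ be such that $a_1^2,a_2^2,a_3^2$ are the
eigenvalues of $g$ relative to the invariant inner product
$-\frac12\operatorname{tr}(\operatorname{ad}_u\operatorname{ad}_{u'})$ on
$\su(2)$, and put
\[
\overline{V_g}(r):=
\begin{cases}
r^3, & 0<r\leqslant a_1a_2/a_3,\\
a_3r^4/(a_1a_2), & a_1a_2/a_3<r\leqslant a_1,\\
a_1a_3r^2/a_2, & a_1<r\leqslant a_2,\\
a_1a_2a_3, & r>a_2.
\end{cases}
\]

\begin{theo}[{cf.\ \cite[Theorem 1.3]{EGS18}}]\label{thV}
For every left-invariant Riemannian metric $g$ on $\SU(2)$ and every $r>0$,
\[
\tfrac{1}{50}\,\overline{V_g}(r)\leqslant V_g(r)\leqslant
512\,\overline{V_g}(r).
\]
\end{theo}

The constants are left unspecified in \cite{EGS18}; we have not tried to
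optimize them. The proof occupies Sections \ref{s.prelim}--\ref{s.combining}
and uses no result from the papers discussed below. The last two sections
extract the diameter estimate and the sub-Riemannian case from the same
computations.

\subsection{Regimes, or not}
The proof in \cite{EGS18} establishes an upper and a lower bound in each of
the regimes $r^3$, $r^4$ and $r^2$. The three upper bounds come from a Ricci
curvature computation with Bishop--Gromov comparison, a term-by-term estimate
of the Chen--Strichartz series, and a rearrangement of long products of
exponentials. The last two lower bounds need uniform control of the Jacobians
of families of maps built from group commutators.

We know of two later works that contain Theorem \ref{thM}. Souris
\cite{Souris} extends the three-regime argument, including the curvature,
commutator and Chen--Strichartz steps, to a class of compact homogeneous
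spaces. Closer to the present note is \cite{EGS24}, where Eldredge, Gordina
and Saloff-Coste treat $\SU(2)\times\mathbb{R}^n$. They develop more detailed
exponential identities and compare balls, from inside and outside, with
explicit sets in a coordinate chart. The division into one upper and one
lower bound is already there, as are truncated ratios like our $m_n$
\cite[Notation 4.1]{EGS24}. Both works are more general than ours. Uniform
doubling is also known for step-two Carnot groups \cite{BiZhang} and for all
nilpotent Lie groups \cite{EGS26}.

Two choices make the proof below short. For the upper bound we use the linear
coordinates of $\mathbb{R}^4\supset S^3$ in place of a chart. They are
global, and the equation of a path is bilinear in them. For the lower bound
we replace commutators by the Euler product
$e^{\alpha i}e^{\beta j}e^{\gamma i}$. This map is singular at the origin,
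but its Jacobian is exactly $\sin2\beta$, and that one formula gives the lower
bound in every regime. No curvature, Lie series or compactness argument is
needed.

The ingredients themselves are classical. The diagonal form of $g$ is due to
Milnor \cite{Milnor}, and the comparison of balls with boxes goes back to
Nagel, Stein and Wainger \cite{NSW}. Two steps have counterparts in
\cite{EGS18}: our estimate \eqref{e.w} plays the role of Lemma 5.2 there, and
a set like our $A'$ is used in the proof of Proposition 3.1 there.

\section{Preliminaries}\label{s.prelim}

\subsection{Quaternions and left-invariant metrics}
We regard $\SU(2)$ as the group $S^3$ of unit quaternions in
$\mathbb{H}=\mathbb{R}^4$, with Lie algebra $\ImH$. The Euclidean inner
product and norm are $\langle\cdot,\cdot\rangle$ and $|\cdot|$, and $\sigma$
is the surface measure of $S^3$. Multiplication by a unit quaternion on
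either side is a Euclidean isometry, so $\sigma$ is bi-invariant. For
$u,u'\in\ImH$ we have
\begin{equation}\label{e.product}
uu'=-\langle u,u'\rangle+u\times u'.
\end{equation}
Hence $[u,u']=2u\times u'$ and
$-\frac12\operatorname{tr}(\operatorname{ad}_u\operatorname{ad}_{u'})
=4\langle u,u'\rangle$.

Fix $g$. By the spectral theorem, some Euclidean orthonormal basis of $\ImH$
diagonalizes $g$ with eigenvalues in nondecreasing order. After changing a
sign if necessary, this basis is positively oriented. By \eqref{e.product} it
then has Hamilton's multiplication table, so we may call it $i,j,k$. Thus
\begin{equation}\label{e.metric}
|u_1i+u_2j+u_3k|_g^2=4\left(a_1^2u_1^2+a_2^2u_2^2+a_3^2u_3^2\right),
\qquad \mu_g=8a_1a_2a_3\,\sigma .
\end{equation}
We write quaternions as
\[
q=q_0+q_1i+q_2j+q_3k=z+wj,\qquad z=q_0+q_1i,\quad w=q_2+q_3i,
\]
and multiply them using the rule $j\zeta=\bar\zeta j$ for
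$\zeta\in\mathbb{C}=\mathbb{R}+\mathbb{R}i$.

\subsection{Euler angles}
Define $E:\mathbb{R}^3\to S^3$ by
\begin{equation}\label{e.euler}
E(\alpha,\beta,\gamma):=e^{\alpha i}e^{\beta j}e^{\gamma i}
=(\cos\beta)\,e^{(\alpha+\gamma)i}+(\sin\beta)\,e^{(\alpha-\gamma)i}j .
\end{equation}

\begin{lem}\label{l.euler}
On the region $|\alpha|,|\gamma|<\pi/2$, $0<\beta<\pi/2$, the map $E$ is
injective, and in these coordinates
$d\sigma=\sin2\beta\,d\alpha\,d\beta\,d\gamma$.
\end{lem}

\begin{proof}
If $E(\alpha,\beta,\gamma)=z+wj$, then $|w|$ determines $\beta$, and the
arguments of $z$ and $w$ determine $\alpha\pm\gamma\in(-\pi,\pi)$. By
\eqref{e.euler} the round metric is
\[
|dz|^2+|dw|^2=d\beta^2+\cos^2\beta\,(d\alpha+d\gamma)^2
+\sin^2\beta\,(d\alpha-d\gamma)^2,
\]
whose volume density is $2\cos\beta\sin\beta$.
\end{proof}

\subsection{The volume function}
Let $B(r)=\{p\in S^3:d_g(1,p)<r\}$. We will compare $\sigma(B(r))$ with the
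following function $W$.

\begin{notation}
For $r>0$ and $n=1,2,3$, set
\[
m_n=m_n(r):=\min\{1,\,r/a_n\},\qquad
W(r):=m_1m_2\max\{m_3,\,m_1m_2\}.
\]
\end{notation}

\section{Upper bound}\label{s.upper}

Motion in the cheapest direction $i$ rotates the coordinate $w$ without
changing its modulus. This confines a ball to a thin box, however small $a_1$
may be.

\begin{pro}\label{p.upper}
For all $r>0$ we have $\sigma(B(r))\leqslant 64\,W(r)$.
\end{pro}

\begin{proof}
Each point of $B(r)$ is the endpoint of a smooth path $q:[0,1]\to S^3$ with
$q(0)=1$ and $g$-speed at most $r$. Write $\dot q=qu$, where
$u=u_1i+vj\in\ImH$ and $v=u_2+u_3i$. Left invariance gives
$|u|_g\leqslant r$, so by \eqref{e.metric}
\[
|u|\leqslant\frac{r}{2a_1},\qquad |v|\leqslant\frac{r}{2a_2},\qquad
|u_3|\leqslant\frac{r}{2a_3}.
\]
We claim that, all along the path,
\begin{equation}\label{e.box}
|q_0|\leqslant1,\qquad |q_1|\leqslant m_1,\qquad |q_2|\leqslant m_2,\qquad
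|q_3|\leqslant\max\{m_3,\,m_1m_2\}.
\end{equation}

Since $|\dot q|=|u|$, we have $|q_1|\leqslant r/(2a_1)$. Next, the
$\mathbb{C}j$-component of the equation $\dot q=(z+wj)(u_1i+vj)$ is
\begin{equation}\label{e.ode}
\dot w=zv-iu_1w .
\end{equation}
With $\theta(t)=\int_0^tu_1$, this says
$\frac{d}{dt}(e^{i\theta}w)=e^{i\theta}zv$. As $|z|\leqslant1$ and $w(0)=0$,
we get
\begin{equation}\label{e.w}
|w|\leqslant\frac{r}{2a_2}.
\end{equation}
Because also $|q|=1$, it follows that $|q_1|\leqslant m_1$ and
$|q_2|,|q_3|\leqslant m_2$. If $r\geqslant a_1$, then $m_1=1$ and
\eqref{e.box} is proved. If $r<a_1$, then $m_n=r/a_n$ for every $n$, and the
imaginary part of \eqref{e.ode} gives
\[
|\dot q_3|=|q_0u_3+q_1u_2-q_2u_1|
\leqslant\frac{m_3}{2}+\frac{m_1m_2}{4}+\frac{m_1m_2}{4}
\leqslant\max\{m_3,\,m_1m_2\}.
\]
Integrating from $q_3(0)=0$ proves \eqref{e.box} in this case too.

So $B(r)$ lies in the box in $\mathbb{R}^4$ defined by \eqref{e.box}, which
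has volume $16\,W(r)$. The box therefore contains the cone
$\{sp:0\leqslant s\leqslant1,\ p\in B(r)\}$, which has volume
$\sigma(B(r))/4$ by polar coordinates.
\end{proof}

\section{Lower bound}\label{s.lower}

The two terms in $W$ correspond to two kinds of path with three legs. One
uses the directions $i,j,i$, and the other uses $i,j,k$. In both cases
Lemma \ref{l.euler} gives the exact measure of the set of endpoints.

\begin{pro}\label{p.lower}
For all $r>0$ we have $\sigma(B(r))\geqslant W(r)/400$.
\end{pro}

\begin{proof}
Consider the sets
\begin{align*}
A&=\left\{e^{\alpha i}e^{\beta j}e^{\gamma i}:
|\alpha|<m_1/6,\ \ 0<\beta<m_2/6,\ \ |\gamma|<m_1/6\right\},\\
A'&=\left\{e^{\alpha i}e^{\beta j}e^{\gamma k}:
|\alpha|<m_1/6,\ \ |\beta|<m_2/6,\ \ |\gamma|<m_3/6\right\}.
\end{align*}
By left invariance, for $u\in\ImH$ and $p,p'\in S^3$,
\begin{equation}\label{e.triangle}
d_g(1,e^u)\leqslant|u|_g,\qquad d_g(1,pp')\leqslant d_g(1,p)+d_g(1,p').
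\end{equation}
Since $2a_nm_n/6\leqslant r/3$, every factor in the products above lies in
$B(r/3)$. Hence $A$ and $A'$ are contained in $B(r)$.

Lemma \ref{l.euler} and the inequality $\sin s\geqslant\frac{9}{10}s$ for
$0\leqslant s\leqslant\frac13$ give
\[
\sigma(A)=\frac{m_1^2}{9}\int_0^{m_2/6}\sin2\beta\,d\beta
=\frac{m_1^2}{9}\sin^2\frac{m_2}{6}\geqslant\frac{m_1^2m_2^2}{400}.
\]
To measure $A'$, let $h=e^{\pi j/4}=(1+j)/\sqrt2$. Then $kh=-hi$, so
\[
e^{\alpha i}e^{\beta j}e^{\gamma k}h
=e^{\alpha i}e^{\beta j}he^{-\gamma i}=E(\alpha,\beta+\pi/4,-\gamma).
\]
By the right invariance of $\sigma$ and Lemma \ref{l.euler},
\[
\sigma(A')=\sigma(A'h)=\frac{m_1m_3}{9}\int_{-m_2/6}^{m_2/6}\cos2\beta\,d\beta
=\frac{m_1m_3}{9}\sin\frac{m_2}{3}\geqslant\frac{m_1m_2m_3}{30}.
\]
The larger of $\sigma(A)$ and $\sigma(A')$ is thus at least $W(r)/400$.
\end{proof}

\section{Combining the bounds}\label{s.combining}

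\begin{proof}[Proof of Theorem \ref{thM}]
From $m_n(2r)\leqslant2m_n(r)$ we get $W(2r)\leqslant16\,W(r)$. Propositions
\ref{p.upper} and \ref{p.lower} then give
\[
\frac{V_g(2r)}{V_g(r)}=\frac{\sigma(B(2r))}{\sigma(B(r))}
\leqslant 64\cdot400\cdot16=409600.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thV}]
By \eqref{e.metric}, $V_g(r)=8a_1a_2a_3\,\sigma(B(r))$. In view of the same
two propositions, it is enough to check that
$a_1a_2a_3W(r)=\overline{V_g}(r)$. For $r\leqslant a_1$ the left side is
$\max\{r^3,\,a_3r^4/(a_1a_2)\}$, and the second term is the larger exactly
when $r>a_1a_2/a_3$. For $r>a_1$ we have $m_1=1$ and $m_3\leqslant m_2$, so
$W(r)=m_2^2=\min\{1,\,r^2/a_2^2\}$, as required.
\end{proof}

\section{Diameter bounds}\label{s.diameter}

The same formulas show that the diameter is comparable to $a_2$, which is
\cite[Proposition 7.1]{EGS18}. See \cite[Remark 7.3]{EGS18} for better
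constants.

\begin{pro}
We have $2a_2\leqslant\operatorname{diam}_g(\SU(2))\leqslant3\pi a_2$.
\end{pro}

\begin{proof}
The point $j$ has $|w|=1$, so by \eqref{e.w} it can lie in $B(r)$ only if
$r\geqslant2a_2$. On the other hand, \eqref{e.euler} shows that every point
of $S^3$ equals $E(\alpha,\beta,\gamma)$ with
$0\leqslant\beta\leqslant\pi/2$ and $|\alpha\pm\gamma|\leqslant\pi$, that is,
$|\alpha|+|\gamma|\leqslant\pi$. By \eqref{e.triangle} its distance from $1$
is at most $2\pi a_1+\pi a_2$.
\end{proof}

\section{Connections to sub-Riemannian geometry}\label{s.sub}

An inner product $g$ on a plane $H\subset\ImH$ defines a left-invariant
sub-Riemannian distance, in which only paths with $q^{-1}\dot q\in H$ are
allowed. The argument applies directly to these geometries, and recovers
\cite[Corollaries 9.3 and 9.4]{EGS18}. Choose a Euclidean orthonormal,
$g$-orthogonal basis $i,j$ of $H$ with $2a_1:=|i|_g\leqslant|j|_g=:2a_2$. Put
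$k=ij$, $a_3=\infty$ and $m_3=0$.

\begin{cor}
For every such $(H,g)$ and every $r>0$,
\[
\tfrac{1}{400}\,m_1^2m_2^2\leqslant\sigma(B(r))\leqslant64\,m_1^2m_2^2 .
\]
Consequently $(\SU(2),d_g,\sigma)$ has doubling constant at most $409600$.
\end{cor}

\begin{proof}
In the proof of Proposition \ref{p.upper}, take $q$ to be a Lipschitz
horizontal path of speed at most $r$. Then $u_3=0$, and the differential
equations hold almost everywhere, which suffices. In the proof of Proposition
\ref{p.lower}, use only the set $A$, whose points are reached by horizontal
paths. Doubling follows as in Section \ref{s.combining}.
\end{proof}

\end{document}
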